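\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{hyp}{Hypothesis}[section]
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\W}{\mathcal{W}_p}
\newcommand{\D}{\mathcal{D}^{\varepsilon}_p}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lqq}{\leqslant}
\newcommand{\gqq}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}

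\title[Cutoff profiles in Wasserstein distances of all orders]{Cutoff thermalization profiles in Wasserstein distances of all orders for stable systems with small L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Ornstein-Uhlenbeck systems with small L\'evy noise, Barrera, H\"ogele and Pardo showed that a cutoff profile in the Wasserstein distance of order $p\gqq1$ exists if and only if a deterministic limit set $\omega(x)$ lies on a sphere. We treat the whole range $0<p<\infty$. Below $p=1$ the sphere condition remains necessary but is no longer sufficient: a profile exists for every noise if and only if $\omega(x)$ is a single point. For a given, arbitrarily degenerate Brownian noise, profiles of all orders exist if and only if the projection of $\omega(x)$ to each eigenspace of the stationary covariance lies on a sphere. Otherwise at most finitely many orders $p<1$ have a profile. We also compute profiles of order $p<1$ in closed form, for instance for Cauchy noise, and we replace the non-resonance hypothesis of the normal growth characterization by the optimal condition on the frequencies. The criteria hold for nonlinear, non-dissipative drifts with an exponentially stable flow. They need only the $p$-th moment of the noise, which is shown to be indispensable.
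\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A family of Markov processes undergoes \textit{cutoff thermalization} when its distance to equilibrium stays large for a long time and then collapses within a much shorter window. The effect was named by Aldous and Diaconis \cite{AD} in their work on card shuffling. In continuous space a basic model is
\begin{equation}\label{eq:sde}
\ud X^\e_t=-b(X^\e_t)\,\ud t+\e\,\ud L_t,\qquad X^\e_0=x\in\RR^d\setminus\{0\},
\end{equation}
where $L$ is a L\'evy process, the origin attracts the deterministic flow, and $\e\to0$. Let $\mu^\e$ be an equilibrium of \eqref{eq:sde}, and renormalize the Wasserstein distance of order $p$ by setting
\[
\D(t):=\e^{-(1\wedge p)}\,\W(X^\e_t(x),\mu^\e).
\]
The sharpest form of cutoff is a \textit{profile}, that is, the convergence of $\D(\ft_\e+r)$ for each $r\in\RR$ along a suitable time scale $\ft_\e$.

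The starting point of this article is the work \cite{BHP1} of Barrera, H\"ogele and Pardo on the Ornstein-Uhlenbeck case $b(y)=\qQ y$. After rescaling, $e^{-\qQ t}x$ accumulates on a compact set $\omega(x)$. Their main theorem \cite[Theorem 3.1]{BHP1} states that for $p\gqq1$ a profile exists if and only if $\omega(x)$ lies on a sphere. (All spheres in this article are centered at the origin.) Neither $p$ nor the noise enters this criterion. Three restrictions remain.
\begin{enumerate}
\item[(I)] The order is at least $1$. For $p<1$, the only range available for Cauchy noise, \cite[Theorem 3.3]{BHP1} expresses both the criterion and the profile through an unsolved transport problem.
\item[(II)] The translation of the sphere condition into an orthogonality property of eigenvectors, called normal growth \cite[Theorem 3.2]{BHP1}, assumes rationally independent frequencies.
\item[(III)] The drift is linear.
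\end{enumerate}

The closest later result is \cite{BHP2}, by the same authors. It relaxes (III) to dissipative drifts, $\<b(y)-b(z),y-z\>\gqq\delta|y-z|^2$, for orders $p$ strictly below that of a finite moment of $L$. Dissipativity excludes non-convex potentials and even the damped linear oscillator, and (I) and (II) persist there. The article \cite{BHIV} covers linear systems with non-Markovian noise for $p\gqq1$. In total variation, Barrera and Jara \cite{BJ} proved for nondegenerate Brownian noise that a profile exists if and only if $\<u,\Sigma^{-1}u\>$ is constant on $\omega(x)$, where $\Sigma$ is the stationary covariance of the linearized system. See \cite{BP} for L\'evy noise and \cite{LRS} for underdamped Langevin dynamics in that distance.

This article addresses (I)--(III) as follows.

(1) The criterion changes at $p=1$. The sphere condition is necessary for every $p>0$ and every noise (Theorem \ref{th:general}). For $p<1$, however, a profile exists for every noise only if $\omega(x)$ is a point (Theorem \ref{th:universal}). For a given Brownian noise, profiles of all orders exist if and only if all the forms $\<u,\Sigma^ju\>$, $j\gqq0$, are constant on $\omega(x)$ (Theorem \ref{th:brownian}). This is strictly stronger than the criteria of \cite{BHP1} and \cite{BJ} taken together. Proposition \ref{pr:explicit} gives the profile of order $p<1$ for all scalar systems, and for normal matrices with isotropic stable noise.

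(2) We determine exactly the frequency sets for which the sphere condition is equivalent to normal growth, and give an eigenvector test valid for all frequencies (Theorem \ref{th:resonance}).

(3) These results hold for all one-sided Lipschitz $C^2$ drifts with a globally exponentially stable flow, a class which contains the settings of both \cite{BHP1} and \cite{BHP2}. Only the moment of order $p$ is used, and it cannot be dropped (Proposition \ref{pr:moment}).

Two questions stay open for $p<1$. When the Brownian criterion fails, we do not rule out a profile at finitely many exceptional orders. For a fixed noise with jumps we have a necessary and a sufficient condition, which need not coincide. We do not discuss rates of convergence.

Section \ref{s:setup} fixes the setting, Section \ref{s:main} states the results and Section \ref{s:examples} contains examples. The proofs are collected in the appendices.

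\section{\textbf{The setup}}\label{s:setup}

\subsection{\textbf{The L\'evy noise}}
Let $L$ be a possibly degenerate L\'evy process in $\RR^d$ with L\'evy measure $\nu$, and let $p\in(0,\infty)$.

\begin{hyp}[Finite $p$-th moment]\label{hyp:moment}
$\int_{|z|>1}|z|^p\,\nu(\ud z)<\infty$.
\end{hyp}

\subsection{\textbf{Exponential stability of the flow}}
We write $\varphi_t$ for the flow of $\dot y=-b(y)$.

\begin{hyp}[Exponential stability]\label{hyp:stable}
The drift $b$ is of class $C^2$, and there are $K,C_0,c_0>0$ such that for all $y,z\in\RR^d$ and $t\gqq0$
\begin{align}
\<b(y)-b(z),y-z\>&\gqq-K|y-z|^2,\label{eq:onesided}\\
|\varphi_t(y)|&\lqq C_0e^{-c_0t}|y|.\label{eq:ges}
\end{align}
\end{hyp}

For $b(y)=\qQ y$ this says precisely that the eigenvalues of $\qQ$ have positive real parts. In general we put $\qQ:=Db(0)$. Then \eqref{eq:ges} gives $b(0)=0$ and $\|e^{-\qQ t}\|=\|D\varphi_t(0)\|\lqq C_0e^{-c_0t}$. The following lemma is a version of Lemmas B.1 and B.2 in \cite{BJ}.

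\begin{lem}\label{lem:flow}
Assume Hypothesis \ref{hyp:stable} and let $x\neq0$. There are $\fq>0$, $\ell\in\{1,\dots,d\}$, a finite nonempty set $\Theta=-\Theta\subset\RR$ and vectors $v_\theta\in\CC^d\setminus\{0\}$ with $\qQ v_\theta=(\fq-i\theta)v_\theta$ and $v_{-\theta}=\bar v_\theta$ such that
\begin{equation}\label{eq:flow}
\lim_{t\to\infty}\Big|\frac{e^{\fq t}}{t^{\ell-1}}\varphi_t(x)-v(t)\Big|=0,\qquad v(t):=\sum_{\theta\in\Theta}e^{i\theta t}v_\theta .
\end{equation}
The set $\omega(x)$ of accumulation points of $v(t)$ as $t\to\infty$ is the closure of $v(\RR)$. It does not contain $0$, and it is a single point if and only if $\Theta=\{0\}$.
\end{lem}

\begin{proof}
For linear $b$, \eqref{eq:flow} records the leading term of the Jordan expansion of $e^{-\qQ t}x$. Hartman's theorem \cite{Ha} states that, near an equilibrium all of whose eigenvalues have negative real parts, a $C^2$ flow is conjugate to its linearization by a $C^1$ diffeomorphism tangent to the identity. Hence $\varphi_t(x)=e^{-\qQ t}x^*+o(|e^{-\qQ t}x^*|)$ for some $x^*\neq0$, and the general case follows. There are times $t_n\to\infty$ with $e^{i\theta t_n}\to1$ for all $\theta\in\Theta$, so each $v(t)$ is an accumulation point. The remaining claims follow from the linear independence of the $v_\theta$.
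\end{proof}

\subsection{\textbf{The Wasserstein distance $\W$}}
For random vectors, or their laws, let
\[
\W(U,U'):=\inf\big(\EE|U-U'|^p\big)^{1\wedge(1/p)},
\]
the infimum being taken over all couplings. This metric is translation invariant and homogeneous of degree $1\wedge p$. Convergence in $\W$ is equivalent to convergence in law together with uniform integrability of the $p$-th powers \cite[Theorem 6.9]{Vi}. For $p<1$ that theorem is applied to the metric $|y-z|^p$.

\subsection{\textbf{The limiting distribution and its shifts}}
The equilibrium of the linearized system at $\e=1$ is the law of $\oO:=\int_0^\infty e^{-\qQ s}\,\ud L_s$, see \cite{SY}. Under the two hypotheses $\EE|\oO|^p<\infty$. Define
\[
\Phi_p(u):=\W(u+\oO,\oO),\qquad u\in\RR^d .
\]
The triangle inequality gives $|\Phi_p(u)-\Phi_p(u')|\lqq|u-u'|^{1\wedge p}$, and by \cite[Lemma 2.2]{BHP1}
\begin{equation}\label{eq:shift}
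\Phi_p(u)=|u|\quad(p\gqq1),\qquad\qquad |u|^p-2\EE|\oO|^p\lqq\Phi_p(u)\lqq|u|^p\quad(p<1).
\end{equation}
Let $\gG$ be the group of orthogonal matrices $R$ for which $R\oO$ has the law of a translate of $\oO$. Clearly $\Phi_p(Ru)=\Phi_p(u)$ for $R\in\gG$.

\section{\textbf{The main results}}\label{s:main}

Unless stated otherwise, Hypotheses \ref{hyp:moment} and \ref{hyp:stable} are in force, $x\neq0$, and the notation is that of Lemma \ref{lem:flow}.

\subsection{\textbf{The key estimate}}

\begin{prop}\label{pr:key}
For each $\e>0$, equation \eqref{eq:sde} has a unique global solution and at least one invariant probability measure. For any choice of invariant measures $\mu^\e$ and any times $t_\e\to\infty$,
\[
\lim_{\e\to0}\Big|\D(t_\e)-\Phi_p\Big(\frac{\varphi_{t_\e}(x)}{\e}\Big)\Big|=0 .
\]
\end{prop}

The proof is given in Appendix \ref{ap:key}. From now on $\mu^\e$ is any such choice. Put
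\[
\ft_\e:=\frac1\fq|\ln\e|+\frac{\ell-1}{\fq}\ln|\ln\e|,\qquad a(r):=\fq^{1-\ell}e^{-\fq r}.
\]
We say that there is a \textit{profile of order $p$} if $\pP_p(r):=\lim_{\e\to0}\D(\ft_\e+r)$ exists for every $r\in\RR$.

\subsection{\textbf{The first main result: profiles for general L\'evy noise}}

\begin{thm}[\textbf{Cutoff thermalization of every order}]\label{th:general}
Locally uniformly in $r\in\RR$,
\begin{equation}\label{eq:expansion}
\D(\ft_\e+r)=\Phi_p\big(a(r)\,v(\ft_\e+r)\big)+o(1)\qquad\text{as }\e\to0 .
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[i)] There is window cutoff:
\[
\lim_{r\to-\infty}\liminf_{\e\to0}\D(\ft_\e+r)=\infty,\qquad \lim_{r\to\infty}\limsup_{\e\to0}\D(\ft_\e+r)=0 .
\]
\item[ii)] If there is a profile of order $p$, then $\omega(x)$ lies on a sphere.
\item[iii)] For $p\gqq1$ the converse is true, and then $\pP_p(r)=a(r)|v(0)|$.
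\item[iv)] For $p<1$ there is a profile whenever $\omega(x)$ lies in a single orbit of $\gG$, and then $\pP_p(r)=\Phi_p(a(r)v(0))$.
\end{enumerate}
\end{thm}

Local uniformity covers the windows $w_\e\to w>0$ used in \cite{BHP1}. We turn to resonances. For a real symmetric matrix $M$ consider the finitely many equations
\begin{equation}\label{eq:test}
\sum_{\theta,\theta'\in\Theta:\ \theta+\theta'=\delta}v_\theta^{\top}Mv_{\theta'}=0\qquad\text{for all }\delta\neq0,
\end{equation}
where the transpose involves no conjugation. The \textit{normal growth condition} of \cite{BHP1} can be written as $v_\theta^\top v_{\theta'}=0$ whenever $\theta+\theta'\neq0$. Equivalently, the real and imaginary parts of the $v_\theta$, $\theta\gqq0$, are mutually orthogonal, and $|\mathrm{Re}\,v_\theta|=|\mathrm{Im}\,v_\theta|$ for $\theta>0$. We call $\Theta$ a \textit{symmetric Sidon set} if each $\delta\neq0$ has, up to order, at most one representation $\delta=\theta+\theta'$ with $\theta,\theta'\in\Theta$.

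\begin{thm}[\textbf{Resonant frequencies}]\label{th:resonance}\hfill
\begin{enumerate}
\item[i)] The form $\<u,Mu\>$ is constant on $\omega(x)$ if and only if \eqref{eq:test} holds. In particular, a profile of order $p\gqq1$ exists if and only if \eqref{eq:test} holds for $M=I$.
\item[ii)] If $\Theta$ is a symmetric Sidon set, then \eqref{eq:test} for $M=I$ is equivalent to normal growth.
\item[iii)] Every other finite set $\Theta=-\Theta$ is the frequency set of a linear system in dimension $|\Theta|$ for which $\omega(x)$ lies on a sphere although normal growth fails.
\end{enumerate}
\end{thm}

The Sidon property follows from the non-resonance hypothesis of \cite{BHP1}, and it always holds for $d\lqq3$. It fails for $\{\pm1,\pm3\}$, since $1+1=3-1$. Both theorems are proved in Appendix \ref{ap:general}.

\subsection{\textbf{The second main result: the criterion below $p=1$}}
If $L$ is a Brownian motion with covariance matrix $\Gamma\gqq0$, with or without drift, then $\oO$ is Gaussian with covariance
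\[
\Sigma=\int_0^\infty e^{-\qQ s}\,\Gamma\,e^{-\qQ^\top s}\,\ud s,\qquad\text{that is,}\qquad \qQ\Sigma+\Sigma\qQ^\top=\Gamma .
\]
No rank condition is imposed on $\Gamma$ or $\Sigma$.

\begin{thm}[\textbf{Characterization for Brownian noise}]\label{th:brownian}
For Brownian noise the following statements are equivalent.
\begin{enumerate}
\item[i)] There is a profile of every order $p\in(0,\infty)$.
\item[ii)] There is a profile of order $p$ for infinitely many $p\in(0,1)$.
\item[iii)] For each spectral projection $P$ of $\Sigma$, the function $u\mapsto|Pu|$ is constant on $\omega(x)$.
\item[iv)] The equations \eqref{eq:test} hold for $M=I,\Sigma,\dots,\Sigma^{d-1}$.
\end{enumerate}
If these statements fail and $\Sigma$ is invertible, then at most $d-2$ orders $p\in(0,1)$ have a profile.
\end{thm}

Here $\gG$ consists of the orthogonal matrices commuting with $\Sigma$, so iii) says that $\omega(x)$ lies in one orbit of $\gG$. Thus for Brownian noise the sufficient condition of Theorem \ref{th:general} iv) is also necessary for the property considered in \cite[Theorem 3.3 ii)]{BHP1}, namely a profile of all orders up to a given one. The next theorem identifies, for each single order $p<1$, the criterion that does not depend on the noise.

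\begin{thm}[\textbf{Loss of universality}]\label{th:universal}
Let $p\in(0,1)$. There is a profile of order $p$ for every L\'evy process satisfying Hypothesis \ref{hyp:moment} if and only if $\omega(x)$ is a single point. If it is not a single point, then for Lebesgue almost every positive definite $\Gamma$, Brownian noise with covariance $\Gamma$ gives no profile of any order in $(0,1)$.
\end{thm}

The proofs are given in Appendix \ref{ap:brownian}. They extract spectral information from the defect $\la^p-\Phi_p(\la e)$, where $|e|=1$ and $\la\to\infty$. This defect is of order $\la^{p-2}$ if $e$ is close to the range of $\Sigma$, and exponentially small if $e$ is far from it. Both regimes are computed in Appendix \ref{ap:shifts}.

\subsection{\textbf{Explicit profiles and the optimality of the moment hypothesis}}

\begin{prop}\label{pr:explicit}
Let $p\in(0,1)$ and $A:=a(r)|v(0)|$. A profile of order $p$ exists in the following two cases.
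\begin{enumerate}
\item[i)] The dimension is $d=1$. Then
\[
\pP_p(r)=\int_0^1\big(\mathrm{Leb}\{y\in\RR:\ \PP(y-A<\oO\lqq y)>s\}\big)^p\,\ud s .
\]
\item[ii)] The matrix $\qQ$ is normal and $L$ is a subordinated standard Brownian motion, for example an isotropic $\alpha$-stable process. Then, with $L^1$ the first coordinate of $L$,
\[
\pP_p(r)=\EE\big[\sgn(A+2S)\,|A+2S|^p\big],\qquad S:=\int_0^\infty e^{-\fq s}\,\ud L^1_s .
\]
For the Cauchy process, $\EE e^{i\<\xi,L_1\>}=e^{-|\xi|}$, this becomes
\begin{equation}\label{eq:cauchy}
\pP_p(r)=\frac{\mathrm{Im}\,(2/\fq+iA)^p}{\sin(p\pi/2)} .
\end{equation}
\end{enumerate}
\end{prop}

The optimal couplings behind these formulas are known. They are McCann's anti-monotone rearrangement \cite{Mc}, see \cite{KMM} for shifts of unimodal laws, and the reflection coupling, see \cite{HS} for the Gaussian case.

\begin{prop}\label{pr:moment}
Let $b(y)=\qQ y$ satisfy Hypothesis \ref{hyp:stable}, and let $\int_{|z|>1}\ln|z|\,\nu(\ud z)<\infty$, so that the law of $\e\oO$ is the unique equilibrium \cite{SY}. If Hypothesis \ref{hyp:moment} fails, then $\D(t)=\infty$ for all $t\gqq0$ and $\e>0$.
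\end{prop}

Both propositions are proved in Appendix \ref{ap:explicit}.

\section{\textbf{Examples}}\label{s:examples}

\subsection{\textbf{Non-convex gradient systems and the nonlinear oscillator}}
Let $U\in C^3$ have $0$ as its only critical point, with $D^2U(0)$ positive definite. Assume $\<\nabla U(y),y\>\gqq c|y|^2$ for large $|y|$ and some $c>0$. Hypothesis \ref{hyp:stable} holds for the gradient system $b=\nabla U$ if $D^2U$ is bounded below. It holds for the oscillator $b(y,z)=(-z,\nabla U(y)+\gamma z)$, with any friction $\gamma>0$, if $D^2U$ is bounded.

Indeed, \eqref{eq:onesided} is clear. The origin is globally asymptotically stable by LaSalle's principle and locally exponentially stable by linearization, so \eqref{eq:ges} holds on every ball. Let $V=|y|^2$ in the first case, and $V=U(y)+\frac12|z|^2+\eta\<y,z\>$ with small $\eta>0$ in the second. Outside a large ball $V$ is comparable to the squared norm and satisfies $\dot V\lqq-c'V$ with $c'>0$. This gives \eqref{eq:ges} everywhere.

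For the gradient system $\Theta=\{0\}$, so there is a profile for every $p$ and every noise with finite $p$-th moment. For the oscillator with one degree of freedom, and for every such $p$ and noise,
\[
\text{there is a profile of order }p\quad\Longleftrightarrow\quad\gamma^2\gqq4U''(0).
\]
In fact, if the inequality holds, the spectrum of $\qQ$ is real and $\Theta=\{0\}$. Otherwise $v$ solves $\dot v=(\fq I-\qQ)v$ and traces an ellipse. This ellipse is a circle only if $\fq I-\qQ$ is skew-symmetric, but the first diagonal entry of this matrix is $\gamma/2$. Theorem \ref{th:general} ii) then excludes a profile. For the linear oscillator and $p\gqq1$ this is \cite[Lemma 4.2]{BHP1}. The argument above also settles the case of $\alpha$-stable noise with $\alpha\lqq1$, which is left undecided there.

\subsection{\textbf{Profiles in total variation and for $p\gqq1$, but for no $p<1$}}
Take $b(y)=\qQ y$, $x=(1,0,0)$ and Brownian noise with covariance $\Gamma$, where
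\[
\qQ=\begin{pmatrix}1&1&0\\-1&1&0\\0&0&1\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}8&-1&4\\-1&6&-2\\4&-2&8\end{pmatrix},\qquad\text{so that}\qquad
\Sigma=\begin{pmatrix}4&0&2\\0&3&0\\2&0&4\end{pmatrix}.
\]
Then $v(t)=(\cos t,\sin t,0)$, and for $s\gqq0$
\[
\<v(t),(\Sigma+sI)^{-1}v(t)\>=\frac1{3+s}-\frac{s\cos^2t}{(2+s)(3+s)(6+s)} .
\]
Since $|v|$ is constant, there is a profile of every order $p\gqq1$. Since the displayed function is constant for $s=0$, there is also a profile in total variation. It is not constant for any $s>0$, so by \eqref{eq:resolvent} below no order $p\in(0,1)$ has a profile.

\subsection{\textbf{The existence of a profile depends on the Cauchy noise}}
Fix $p\in(0,1)$ and let $b(y)=\qQ y$ with $\qQ=\left(\begin{smallmatrix}1&\theta\\-\theta&1\end{smallmatrix}\right)$, $\theta\neq0$. Then $\omega(x)$ is a circle, and isotropic Cauchy noise gives the profile \eqref{eq:cauchy}.

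Now let a standard Cauchy noise act on the first coordinate only. As $\theta\to0$, the vector $\oO=\int_0^\infty e^{-s}(\cos\theta s,\sin\theta s)\,\ud L^1_s$ converges in $L^p$ to $(S,0)$ with $S$ standard Cauchy, because the coordinates of the difference are Cauchy variables whose scales tend to $0$. Hence
\[
\Phi_p\big((0,\la)\big)\to\la^p,\qquad \Phi_p\big((\la,0)\big)\to\frac{\mathrm{Im}\,(2+i\la)^p}{\sin(p\pi/2)} .
\]
The second limit is $O(\la)$, so the two differ for small $\la>0$. By \eqref{eq:criterion} below there is no profile of order $p$ when $|\theta|$ is small.

\appendix

\section{Proof of Proposition \ref{pr:key} (The key estimate)}\label{ap:key}

We call a family of random variables \textit{$p$-uniformly integrable} if the $p$-th powers of their norms are uniformly integrable. Fix $T>0$ with $C_0e^{-c_0T}\lqq1/6$.

\medskip
\noindent\textbf{Step 1: Bounded time intervals.} We show that the family
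\begin{equation}\label{eq:family}
\e^{-1}|X^\e_t(y)-\varphi_t(y)|,\qquad \e>0,\quad y\in\RR^d,\quad 0\lqq t\lqq T,
\end{equation}
is $p$-uniformly integrable. As $b$ is locally Lipschitz, solutions exist and are unique up to explosion. Write $L=L'+L''$, where $L''$ is the sum of the jumps of size larger than $1$, and let $X'$ be the solution started at $y$ and driven by $L'$. By \eqref{eq:onesided}, the process $Z_t=(X'_t-\varphi_t(y))/\e$ satisfies $\ud Z_t=g_t\,\ud t+\ud L'_t$ with $\<g_t,Z_t\>\lqq K|Z_t|^2$.

Let $f(z)=(1+|z|^2)^n$ with an integer $n>p/2$. Then $\<g_t,\nabla f(Z_t)\>\lqq2nKf(Z_t)$. The generator of $L'$ applied to $f$ is at most a constant times $f$, because the jumps of $L'$ are bounded. It\^o's formula, localization and Gronwall's lemma show that $X'$ does not explode and that $\EE f(Z_t)\lqq e^{Ct}$, with $C$ independent of $\e$ and $y$.

Between the jumps of $L''$ the difference $X^\e-X'$ is absolutely continuous, so \eqref{eq:onesided} gives
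\[
|X^\e_t(y)-X'_t|\lqq\e\,e^{KT}\sum_{s\lqq T}|\Delta L''_s|,\qquad t\lqq T .
\]
Thus $X^\e$ does not explode. The sum does not depend on $\e$ or $y$, and it lies in $L^p$ by Hypothesis \ref{hyp:moment}. This proves the claim. In the same way $|X^\e_t(y)-X^\e_t(z)|\lqq e^{Kt}|y-z|$, so the transition semigroup preserves bounded continuous functions.

\medskip
\noindent\textbf{Step 2: All times.} There is $\delta>0$ such that
\begin{equation}\label{eq:contraction}
|\varphi_T(y)-\varphi_T(z)|\lqq\tfrac12|y-z|\qquad\text{for all }y\in\RR^d\text{ and }|z|\lqq\delta .
\end{equation}
Indeed, $\|D\varphi_T(0)\|\lqq1/6$, so we may choose $\delta$ with $\|D\varphi_T\|\lqq1/2$ on the ball of radius $2\delta$. This settles the case $|y|\lqq2|z|$. If $|y|>2|z|$, then by \eqref{eq:ges} the left-hand side is at most $(|y|+|z|)/6\lqq(|y|-|z|)/2$.

Put $Y_t=(X^\e_t(x)-\varphi_t(x))/\e$. For $0\lqq s\lqq T$,
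\[
|Y_{nT+s}|\lqq\e^{-1}|X^\e_{nT+s}-\varphi_s(X^\e_{nT})|+\e^{-1}|\varphi_s(X^\e_{nT})-\varphi_s(\varphi_{nT}(x))| .
\]
By the Markov property, the law of the first term is a mixture of the laws in \eqref{eq:family}. The second term is at most $e^{KT}|Y_{nT}|$. By \eqref{eq:contraction} it is at most $\frac12|Y_{nT}|$ if $s=T$ and $|\varphi_{nT}(x)|\lqq\delta$, which holds for all but finitely many $n$. Iteration yields
\[
|Y_t|\lqq C_x\sum_{j\gqq0}2^{-j}\xi_j ,
\]
where the sum is finite, each $\xi_j$ has such a mixture law, and $C_x$ does not depend on $t$ or $\e$. Now split $\xi_j\lqq N+\xi_j\mathbf 1\{\xi_j>N\}$. The first parts contribute at most $2C_xN$. The contribution of the second parts tends to $0$ in $L^p$ as $N\to\infty$, uniformly in $t$ and $\e$, by Step 1 and Minkowski's inequality (subadditivity if $p<1$). Hence $\{Y_t:\ t\gqq0,\ \e>0\}$ is $p$-uniformly integrable.

In particular $(X^\e_t(x))_{t\gqq0}$ is tight, and the Krylov--Bogoliubov theorem provides an invariant measure. Let $\bar X^\e$ be the stationary solution with an arbitrary invariant law $\mu^\e$. The same iteration, with $z=0$ in \eqref{eq:contraction}, gives
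\[
\e^{-1}\big(|\bar X^\e_{nT}|-2^{-n}|\bar X^\e_0|\big)^+\lqq\sum_{j=0}^{n-1}2^{-j}\xi_j .
\]
As $n\to\infty$ the left-hand side converges in law to $|\bar X^\e_0|/\e$. By Fatou's lemma, $\{\bar X^\e_0/\e:\ \e>0\}$ is $p$-uniformly integrable as well.

\medskip
\noindent\textbf{Step 3: Identification of the limit.} We have $\ud Y_t=-J_tY_t\,\ud t+\ud L_t$, where
\[
J_t=\int_0^1Db\big(\varphi_t(x)+s\e Y_t\big)\,\ud s .
\]
Fix $\tau>0$. On $I_\e=[t_\e-\tau,t_\e]$ let $\tilde Y$ solve $\ud\tilde Y_t=-\qQ\tilde Y_t\,\ud t+\ud L_t$ with initial value $Y_{t_\e-\tau}$. By Step 2 the variables $N_\e=1+\sup_{I_\e}|\tilde Y|$ are tight. Therefore
\[
\eta_\e:=\sup\Big\{\|Db(y)-\qQ\|:\ |y|\lqq\sup_{t\in I_\e}|\varphi_t(x)|+\e N_\e\Big\}\longrightarrow0\qquad\text{in probability.}
\]
The difference $Y-\tilde Y$ is absolutely continuous, with derivative $-\qQ(Y-\tilde Y)-(J-\qQ)Y$. Until its norm reaches $1$, it is therefore bounded by $C_0\tau\eta_\e N_\e$. This bound tends to $0$ in probability, and hence so does $Y_{t_\e}-\tilde Y_{t_\e}$.

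The vector $\tilde Y_{t_\e}$ is the sum of $e^{-\qQ\tau}Y_{t_\e-\tau}$ and a vector distributed as $\int_0^\tau e^{-\qQ s}\,\ud L_s$. Letting $\e\to0$ and then $\tau\to\infty$, and using tightness again, we find that $Y_{t_\e}\to\oO$ in law. Step 2 improves this to $\W(Y_{t_\e},\oO)\to0$. The same argument, with $\bar X^\e/\e$ in place of $Y$ and $0$ in place of $\varphi_t(x)$, gives $\W(\bar X^\e_0/\e,\oO)\to0$. Finally, homogeneity, translation invariance and the triangle inequality yield
\[
\big|\D(t_\e)-\Phi_p(\varphi_{t_\e}(x)/\e)\big|\lqq\W(Y_{t_\e},\oO)+\W(\bar X^\e_0/\e,\oO),
\]
which completes the proof. \qed

\section{Proof of Theorems \ref{th:general} and \ref{th:resonance} (General L\'evy noise)}\label{ap:general}

\begin{proof}[Proof of Theorem \ref{th:general}]
Locally uniformly in $r$ we have $\e^{-1}(\ft_\e+r)^{\ell-1}e^{-\fq(\ft_\e+r)}\to a(r)$. Since the times in Proposition \ref{pr:key} are arbitrary, \eqref{eq:expansion} follows from \eqref{eq:flow} and the uniform continuity of $\Phi_p$. Item i) follows from \eqref{eq:expansion} and \eqref{eq:shift}, because $|v|$ is bounded away from $0$ and $\infty$.

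As $\e\to0$, the time $\ft_\e+r$ runs through all large real numbers, and $a(r)$ takes every positive value as $r$ varies. Since $\omega(x)$ is the closure of $v(\RR)$, \eqref{eq:expansion} gives the abstract criterion of \cite{BHP1} in the present setting:
\begin{equation}\label{eq:criterion}
\text{profile of order }p\quad\Longleftrightarrow\quad t\mapsto\Phi_p(\la v(t))\text{ is constant for every }\la>0 .
\end{equation}
By \eqref{eq:shift}, $\la^{-(1\wedge p)}\Phi_p(\la u)\to|u|^{1\wedge p}$ as $\la\to\infty$. This proves ii). Item iii) follows from \eqref{eq:shift}, and iv) from the invariance of $\Phi_p$ under $\gG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:resonance}]
The left-hand side of \eqref{eq:test} is the coefficient of $e^{i\delta t}$ in $\<v(t),Mv(t)\>$. Distinct exponentials are linearly independent, which proves i). If $\Theta$ is a symmetric Sidon set, each nonempty sum in \eqref{eq:test} consists of one term or of two equal terms. This proves ii).

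For iii), let $\theta_1+\theta_2=\theta_3+\theta_4\neq0$ be two different representations. The space $V=\{z\in\CC^\Theta:\ z_{-\theta}=\bar z_\theta\}$ has real dimension $|\Theta|$ and complexification $\CC^\Theta$. For small $\eta>0$ the quadratic form
\[
N(z)=\sum_{\theta\in\Theta}z_\theta z_{-\theta}+\eta\big(z_{\theta_1}z_{\theta_2}-z_{\theta_3}z_{\theta_4}+z_{-\theta_1}z_{-\theta_2}-z_{-\theta_3}z_{-\theta_4}\big)
\]
is real and positive definite on $V$. Identify $(V,N)$ with Euclidean space, and put $(\qQ z)_\theta=(1-i\theta)z_\theta$ and $x=(1,\dots,1)$. Then $v(t)=(e^{i\theta t})_{\theta\in\Theta}$, the $v_\theta$ are the coordinate vectors, and $N(v(t))=|\Theta|$ for all $t$. The monomial $z_{\theta_1}z_{\theta_2}$ has coefficient $\eta$ in $N$. Hence $v_{\theta_1}^\top v_{\theta_2}\neq0$, and normal growth fails.
\end{proof}

\section{Large shifts of a Gaussian law}\label{ap:shifts}

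In this appendix $p\in(0,1)$ and $\oO$ is Gaussian with covariance $\Sigma$. We may take it centered, since this does not affect $\Phi_p$. Write $\Sigma=\sum_j\sigma_jP_j$ with distinct eigenvalues $\sigma_j\gqq0$ and spectral projections $P_j$. Let $E$ be the range of $\Sigma$, and define
\[
R_s:=\sum_{\sigma_j>0}\frac{\sigma_j}{\sigma_j+s}P_j\quad(s\gqq0),\qquad \Sigma^+:=\sum_{\sigma_j>0}\sigma_j^{-1}P_j,\qquad \|z\|_\Sigma^2:=\<z,\Sigma^+z\>\quad(z\in E).
\]
Then $\Pi:=R_0$ is the orthogonal projection onto $E$. For a unit vector $e\in\RR^d$ put
\[
\beta_e(z):=|e+z|^p-1-p\<e,z\> .
\]
Every coupling $(U,U')$ of two copies of $\oO$ satisfies $\EE[U-U']=0$. Therefore
\begin{equation}\label{eq:defect}
\Delta_e(\la):=1-\la^{-p}\Phi_p(\la e)=\sup_{(U,U')}\EE\Big[-\beta_e\Big(\frac{U-U'}{\la}\Big)\Big]\gqq0 .
\end{equation}
Taylor's formula for $|z|\lqq1/2$ and a crude bound for $|z|>1/2$ give
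\begin{equation}\label{eq:taylor}
\Big|\beta_e(z)-\frac p2\big(|z|^2-(2-p)\<e,z\>^2\big)\Big|\lqq C_p|z|^3,\qquad z\in\RR^d .
\end{equation}

\begin{lem}[The polynomial regime]\label{lem:poly}
If $(2-p)|\Pi e|^2>1$, let $\kappa_p(e)$ be the unique solution $\kappa>0$ of
\begin{equation}\label{eq:secular}
(2-p)\<e,R_\kappa e\>=1 .
\end{equation}
Otherwise put $\kappa_p(e)=0$. Then $\Delta_e(\la)=2p\,\kappa_p(e)\la^{-2}+O(\la^{-3})$ as $\la\to\infty$.
\end{lem}

\begin{proof}
We reduce the claim to a quadratic coupling problem of the kind solved in \cite{OP}, here for an indefinite form. Every coupling can be written as $(\Sigma^{1/2}G,\Sigma^{1/2}G')$ with standard Gaussian vectors $G,G'$ in $E$, and $\EE|U-U'|^3$ is bounded over all couplings. Put $g=\Sigma^{1/2}e$ and $M=\Sigma-(2-p)gg^\top$. By \eqref{eq:defect} and \eqref{eq:taylor},
\[
\Delta_e(\la)=\frac{p}{2\la^2}\sup_{(G,G')}\EE\big[-\<G-G',M(G-G')\>\big]+O(\la^{-3}).
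\]
For $\kappa>0$ and $f\neq0$, the equation $Mf=-\kappa f$ holds if and only if $f$ is a multiple of $(\Sigma+\kappa I)^{-1}g$ and \eqref{eq:secular} is satisfied. The left-hand side of \eqref{eq:secular} decreases from $(2-p)|\Pi e|^2$ to $0$.

If $\kappa_p(e)=0$, it follows that $M\gqq0$, and the supremum is $0$. Otherwise $M$ has exactly one negative eigenvalue $-\kappa_p(e)$, which is simple and has a unit eigenvector $f\in E$. The expectation is then at most $\kappa_p(e)\,\EE\<f,G-G'\>^2\lqq4\kappa_p(e)$, with equality for $G'=G-2\<f,G\>f$.
\end{proof}

\begin{lem}[The exponential regime]\label{lem:exp}
Let $\rho_p(e):=\inf\{\|z\|_\Sigma:\ z\in E,\ \beta_e(z)<0\}\in[0,\infty]$. Then, with the convention $\ln0=-\infty$,
\[
\lim_{\la\to\infty}\la^{-2}\ln\Delta_e(\la)=-\rho_p(e)^2/8 .
\]
\end{lem}

\begin{proof}
Write $\rho=\rho_p(e)$. If $\rho=\infty$, then $\Delta_e\equiv0$, so let $\rho<\infty$. The integrand in \eqref{eq:defect} is at most $1+|U-U'|/\la$. It can be positive only if $\|U\|_\Sigma$ or $\|U'\|_\Sigma$ is at least $\la\rho/2$. For each $q>1$, H\"older's inequality gives
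\[
\Delta_e(\la)\lqq C_q\,\PP(\|\oO\|_\Sigma\gqq\la\rho/2)^{1/q},\qquad\la\gqq1 .
\]
Since $\|\oO\|_\Sigma$ is the norm of a standard Gaussian vector, the upper bound follows on letting $q\downarrow1$.

For the lower bound we move mass around a cycle made of one long jump and many short steps. Fix $z\in E$ with $\beta_e(z)<0$. By \eqref{eq:taylor} there is $N\in\mathbb N$ such that
\[
c:=-\beta_e(z)-N\beta_e(-z/N)>0 .
\]
Put $y_k=\la(k/N-1/2)z$ for $k=0,\dots,N$. The law of $\oO$ has density $c_\Sigma\exp(-\|y\|_\Sigma^2/2)$ on $E$. Let $\eta$ be the measure on $\{y\in E:\|y\|_\Sigma\lqq1\}$ with constant density
\[
\frac{c_\Sigma}{N+1}\exp\Big(-\frac12\big(\la\|z\|_\Sigma/2+1\big)^2\Big).
\]
The sum of the translates of $\eta$ by $y_0,\dots,y_N$ is dominated by the law of $\oO$. For $k<N$ move the $k$-th translate onto the next one, so that $U-U'=-\la z/N$. Move the last translate onto the first, so that $U-U'=\la z$, and leave the remaining mass in place. This defines a coupling, and it shows that $\Delta_e(\la)\gqq c\,\eta(E)$. Hence $\liminf\la^{-2}\ln\Delta_e(\la)\gqq-\|z\|_\Sigma^2/8$. It remains to optimize over $z$.
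\end{proof}

\section{Proof of Theorems \ref{th:brownian} and \ref{th:universal} (The criterion below $p=1$)}\label{ap:brownian}

Let the noise be Brownian, and suppose that there is a profile of some order $p\in(0,1)$. By Theorem \ref{th:general} ii), $e(t):=v(t)/|v(0)|$ is a smooth curve of unit vectors. By \eqref{eq:criterion}, the function $\Delta_{e(t)}$ does not depend on $t$. Lemmas \ref{lem:poly} and \ref{lem:exp} therefore imply that
\begin{equation}\label{eq:invariants}
t\mapsto\kappa_p(e(t))\quad\text{and}\quad t\mapsto\rho_p(e(t))\quad\text{are constant.}
\end{equation}
If $\Sigma$ is invertible, then $\kappa_p>0$ and $R_\kappa=I-\kappa(\Sigma+\kappa I)^{-1}$. In that case \eqref{eq:secular} shows that
\begin{equation}\label{eq:resolvent}
t\mapsto\<v(t),(\Sigma+\kappa I)^{-1}v(t)\>\quad\text{is constant for some }\kappa>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:brownian}]
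The matrices $I,\Sigma,\dots,\Sigma^{d-1}$ span the same space as the $P_j$. Hence iii) and iv) are equivalent by Theorem \ref{th:resonance} i). Under iii), any two points of $\omega(x)$ are related by an orthogonal matrix preserving the eigenspaces of $\Sigma$. Such a matrix lies in $\gG$, so i) follows from Theorem \ref{th:general}. Clearly i) implies ii).

Now assume that iii) fails, and let $\mathcal E$ be the set of orders in $(0,1)$ which have a profile. We show that $\mathcal E$ is finite. We may assume that it is nonempty, so that $e(t)$ is defined. Choose $t_0$ at which not all of the functions $w_j(t)=|P_je(t)|^2$ have zero derivative, and write $e=e(t_0)$ and $\dot e=\dot e(t_0)$. Since $\sum_j\dot w_j=0$, there is $j$ with $\sigma_j>0$ and $\dot w_j(t_0)\neq0$. Hence $\Pi e\neq0$, and the rational function
\[
F(s):=2\<\dot e,R_se\>=\sum_{\sigma_j>0}\frac{\sigma_j\,\dot w_j(t_0)}{\sigma_j+s}
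\]
is not identically zero. So it has finitely many zeros. At most one $p$ satisfies $(2-p)|\Pi e|^2=1$. To every other $p\in\mathcal E$ we attach a zero of $F$, in such a way that each zero is used only finitely often.

\medskip
\noindent\textbf{Step 1: The case $(2-p)|\Pi e|^2>1$.} Let $\kappa=\kappa_p(e)>0$. By \eqref{eq:invariants} we have $(2-p)\<e(t),R_\kappa e(t)\>=1$ for all $t$. Differentiation at $t_0$ gives $F(\kappa)=0$, and $\kappa$ determines $p$ through \eqref{eq:secular}.

If $\Sigma$ is invertible, this case covers all of $\mathcal E$. Moreover, $F(0)=0$ and the numerator of $F$ has degree at most $d-1$. Thus $F$ has at most $d-2$ positive zeros, which proves the last assertion of the theorem.

\medskip
\noindent\textbf{Step 2: The case $(2-p)|\Pi e|^2<1$.} The quadratic form in \eqref{eq:taylor} is now positive definite on $E$, so $\rho:=\rho_p(e)>0$. Also $\rho<\infty$, since $\beta_e(\la\Pi e)\to-\infty$ as $\la\to\infty$. Choose $z$ in the closure of $\{y\in E:\beta_e(y)<0\}$ with $\|z\|_\Sigma=\rho$. By \eqref{eq:invariants}, the function
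\[
(t,y)\mapsto\beta_{e(t)}(y),\qquad t\in\RR,\quad y\in E,\quad \|y\|_\Sigma\lqq\rho,
\]
is nonnegative. By continuity it vanishes at $(t_0,z)$, which is therefore a minimum point.

Since $e\notin E$, we have $h:=|e+z|>0$, and the function is smooth near this point. Put $\gamma:=h^{2-p}-1\in(-1,\infty)$. Then $\nabla\beta_e(z)=ph^{p-2}(z-\gamma e)$. The first order condition in $y$ reads $z-\gamma\Pi e=-s\Sigma^+z$ for some multiplier $s\gqq0$, that is,
\begin{equation}\label{eq:minimizer}
z=\gamma R_se .
\end{equation}
As $z\neq0$, we get $\gamma\neq0$ and $h\neq1$. Since $\<e,\dot e\>=0$, the first order condition in $t$ reads $p(h^{p-2}-1)\<\dot e,z\>=0$. Together with \eqref{eq:minimizer} this gives $F(s)=0$.

\medskip
\noindent\textbf{Step 3: Each $s$ in Step 2 arises from finitely many $p$.} Fix such an $s$, and put $m=\<e,R_se\>$ and $n=|R_se|^2$. Then $0<n\lqq m\lqq|\Pi e|^2<1$. The polynomial
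\[
N(y):=|e+yR_se|^2=1+2my+ny^2
\]
is positive on $\RR$, because $e\notin E$. If $p$ leads to $s$, then \eqref{eq:minimizer}, the definition of $\gamma$ and the equation $\beta_e(z)=0$ give
\[
h^2=N(\gamma),\qquad h^{2-p}=1+\gamma,\qquad h^p=1+pm\gamma .
\]
Multiplying the last two identities and using $\gamma\neq0$, we obtain
\[
p=P(\gamma),\qquad\text{where}\quad P(y):=\frac{2m-1+ny}{m(1+y)} .
\]
By the first two identities, $\gamma$ is then a zero of
\[
H(y):=(2-P(y))\ln N(y)-2\ln(1+y),\qquad y\in(-1,\infty).
\]
The function $H$ is real analytic and depends only on $m$ and $n$. As $y\downarrow-1$ we have $P(y)\sim-N(-1)/(m(1+y))$, where $0<N(-1)<1$. Hence $H(y)\to-\infty$. As $y\to\infty$,
\[
H(y)=2(1-n/m)\ln y+(2-n/m)\ln n+o(1).
\]
This tends to $+\infty$ if $n<m$, and to $\ln n<0$ if $n=m$. So the zeros of $H$ lie in a compact subinterval, and by analyticity they are finite in number. Thus $p=P(\gamma)$ takes finitely many values.

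Steps 1--3 show that $\mathcal E$ is finite. Hence ii) implies iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:universal}]
If $\omega(x)$ is a point, Theorem \ref{th:general} iv) applies to every noise. Otherwise $\theta:=\max\Theta>0$. The vectors $\mathrm{Re}\,v_\theta$ and $\mathrm{Im}\,v_\theta$ are linearly independent. Hence $\mathcal S:=\{M:\ v_\theta^\top Mv_\theta=0\}$ has codimension $2$ in the space of real symmetric matrices.

Suppose that a positive definite $\Gamma$ gives a profile of some order in $(0,1)$. Then $\Sigma$ is invertible. By \eqref{eq:resolvent}, and by \eqref{eq:test} with $\delta=2\theta$, we have $(\Sigma+\kappa I)^{-1}\in\mathcal S$ for some $\kappa>0$. So $\Sigma$ lies in the image of the smooth map $(M,\kappa)\mapsto M^{-1}-\kappa I$, defined on an open subset of $\mathcal S\times\RR$. The domain has smaller dimension than the space of symmetric matrices, so the image is a null set. The same is true of its image under the linear map $\Sigma\mapsto\qQ\Sigma+\Sigma\qQ^\top$, which contains $\Gamma$.
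\end{proof}

\section{Proof of Propositions \ref{pr:explicit} and \ref{pr:moment}}\label{ap:explicit}

\begin{proof}[Proof of Proposition \ref{pr:explicit}]
i) Here $\Theta=\{0\}$ and $\Phi_p$ is even, so the profile exists and equals $\Phi_p(A)$. If $\oO$ is constant, both sides of the formula equal $A^p$. Otherwise $\oO$ has a unimodal density $f$. Indeed, it is self-decomposable, and nondegenerate self-decomposable laws on $\RR$ are absolutely continuous \cite[Theorems 17.5 and 27.13]{Sa} and unimodal \cite{Ya}.

Let $y_*$ be a mode and put $G(y)=\PP(y-A<\oO\lqq y)$. The derivative $G'(y)=f(y)-f(y-A)$ is nonnegative for $y<y_*$, nonpositive for $y>y_*+A$, and nonincreasing in between. So it changes sign once, at some point $y_0$. Since $|y-y'|^p$ is a metric, Kantorovich--Rubinstein duality shows that $\W$ depends only on the difference of the two measures. Thus $\Phi_p(A)$ is the least cost of moving $G'(y)\,\ud y$ on $(-\infty,y_0)$ to $-G'(y)\,\ud y$ on $(y_0,\infty)$. For $y_1<y_2\lqq y_1'<y_2'$, strict concavity gives
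\[
(y_2'-y_1)^p+(y_1'-y_2)^p<(y_1'-y_1)^p+(y_2'-y_2)^p .
\]
Optimal plans are cyclically monotone, so the optimal plan reverses the order. It therefore matches the two endpoints of the interval $\{G>s\}$, with $s$ distributed according to Lebesgue measure on $(0,G(y_0))$. This is the stated formula.

ii) Since $\qQ$ is normal, the $v_\theta$ are orthogonal in $\CC^d$ and satisfy $(\qQ+\qQ^\top)v_\theta=2\fq v_\theta$. Hence $|v|$ is constant, and each $e=v(t)/|v(0)|$ satisfies $(\qQ+\qQ^\top)e=2\fq e$. Given the subordinator $\tau$, the vector $\oO$ is centered Gaussian with covariance $\int_0^\infty\exp(-(\qQ+\qQ^\top)s)\,\ud\tau_s$, and $e$ is an eigenvector of this matrix. So $\<e,\oO\>$ has the law of $S$ and is conditionally independent of the component of $\oO$ orthogonal to $e$.

By concavity, the function $\psi(y)=\frac12\sgn(y)|2y|^p$ satisfies $|\psi(y)-\psi(y')|\lqq|y-y'|^p$, with equality if $y'=\pm y$. Projecting to $e$ and using the symmetry of $S$, we get
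\[
\Phi_p(Ae)\gqq\EE\psi(S+A/2)-\EE\psi(S-A/2)=\EE\big[\sgn(A+2S)|A+2S|^p\big].
\]
Equality is attained by the following coupling. Condition on $\tau$ and keep the orthogonal component fixed. Leave the common mass of the Gaussian laws of $\<e,\oO\>\pm A/2$ in place, and reflect the rest through $0$. The resulting value does not depend on $t$, so \eqref{eq:criterion} applies.

In the Cauchy case $2S$ is a Cauchy variable of scale $2/\fq$. The expectation is then the Poisson integral of $y\mapsto\sgn(y)|y|^p$ at the point $(A,2/\fq)$ of the upper half-plane. The function $(y,c)\mapsto\mathrm{Im}\,(c+iy)^p/\sin(p\pi/2)$ is harmonic for $c>0$, has these boundary values and grows sublinearly. This proves \eqref{eq:cauchy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:moment}]
Write $\oO=U+V$ with $U=\int_0^te^{-\qQ s}\,\ud L_s$. Then $V$ is independent of $U$ and has the law of $e^{-\qQ t}\oO$, while $X^\e_t(x)$ has the law of $e^{-\qQ t}x+\e U$. It suffices to show that $\W(U,\oO)=\infty$. Suppose the contrary.

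The L\'evy measure $\int_0^\infty\nu(e^{\qQ s}\,\cdot\,)\,\ud s$ of $\oO$ has infinite $p$-th moment outside the unit ball, so $\EE|\oO|^p=\infty$ by \cite[Theorem 25.3]{Sa}. Put $f_R(y)=(|y|\wedge R)^p$ and $s_R=\EE f_R(\oO)$. Then $s_R\to\infty$ as $R\to\infty$. Since $y\mapsto|y|\wedge R$ is $1$-Lipschitz, the finiteness of $\W(U,\oO)$ gives $\EE f_R(U)/s_R\to1$. Since $e^{-\qQ t}$ is invertible, $\EE f_R(V)\gqq cs_R$ with $c>0$ independent of $R$.

Given $\eta\in(0,1)$, choose $N$ such that $\PP(|U|\lqq N)$ and $\PP(|V|\lqq N)$ are at least $1-\eta$. There is a constant $C$, independent of $R$, with
\[
f_R(U+V)\gqq(1-\eta)\big(f_R(U)\mathbf 1\{|V|\lqq N\}+f_R(V)\mathbf 1\{|U|\lqq N\}\big)-C .
\]
Take expectations, divide by $s_R$ and let $R\to\infty$. By independence we obtain $1\gqq(1-\eta)^2(1+c)$, which is false for small $\eta$.
\end{proof}

\end{document}
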